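\documentclass{llncs}
\usepackage{amsmath,amssymb,framed}
\newcommand{\veps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newtheorem{fact}{Fact}

\begin{document}

\title{A Short Proof of FPT Approximation for Constrained Metric $k$-Median/Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the metric $k$-service problem, $k$ facilities from a set $L$ must serve a set $C$ of clients, and each client pays the $\ell$-th power of its distance to its facility. The case $\ell=1$ is $k$-median and the case $\ell=2$ is $k$-means. Goyal, Jaiswal and Kumar handled many constrained versions of these problems with a single theorem. In time linear in the number of points, one can compute a list of $(k/\veps)^{O(k\ell^2)}$ center sets which, for any fixed hidden clustering, contains a $(3^\ell+\veps)$-approximate center set with probability at least $1/2$. The factor is $2^\ell+\veps$ when $C\subseteq L$. We give a self-contained proof of this theorem in under two pages. Its main features are the following:
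\begin{enumerate}
\item It needs no initial approximate solution, and it does not divide the clusters into cheap and expensive ones.
\item Its only geometric tool is the ordinary triangle inequality, so it works for every real $\ell>0$.
\item One sampling lemma, proved in a few lines, gives both approximation factors.
\end{enumerate}
\end{abstract}

\section{Introduction}

The $k$-median and $k$-means objectives differ only in an exponent. Following~\cite{GJK20}, we treat them as one problem.

\begin{definition}[$k$-service problem]
An instance $(C,L,k,d,\ell)$ consists of finite non-empty sets $C$ of clients and $L$ of facility locations in a metric space with distance $d$, an integer $1\le k\le |L|$, and a real $\ell\ge0$. A \emph{$k$-center-set} is a set of $k$ distinct elements of $L$. The task is to find a $k$-center-set $F$ minimising $\Phi(F,C)=\sum_{x\in C}\min_{f\in F}d^\ell(x,f)$.
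\end{definition}

Applications often allow only certain clusterings, for example those with bounded cluster sizes or with a prescribed mix of colours. A client may then be unable to use its nearest center, so the cost has to be attached to the clustering. For a partition $\C=\{C_1,\dots,C_k\}$ of $C$ and a $k$-center-set $F=\{f_1,\dots,f_k\}$, let
\[
\Psi(F,\C)=\min_{\text{permutation }\pi}\ \sum_{i=1}^k\sum_{x\in C_i}d^\ell(x,f_{\pi(i)}),
\qquad
\Psi^*(\C)=\min_{\text{$k$-center-set }F}\Psi(F,\C).
\]

\begin{definition}[Constrained $k$-service problem]
Given an instance and a family of feasible clusterings, find a feasible $\C$ minimising $\Psi^*(\C)$. A \emph{partition algorithm} for the family takes a $k$-center-set $F$ and returns a feasible $\C$ minimising $\Psi(F,\C)$.
\end{definition}

Once a partition algorithm is available, it remains to find good centers for a clustering that we cannot see. This task does not depend on the constraints.

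\begin{definition}[List $k$-service problem]
Given an instance, output a random list $\LL$ of $k$-center-sets. The list is \emph{$\alpha$-approximate} if for each fixed clustering $\C$, with probability at least $1/2$, some $S\in\LL$ has $\Psi(S,\C)\le\alpha\cdot\Psi^*(\C)$.
\end{definition}

\subsection{Our Results}

We give a new proof of the main theorem of Goyal, Jaiswal and Kumar. Throughout, $n=|C|+|L|$.

\begin{theorem}[Main Theorem~\cite{GJK20}]\label{thm:main}
For every $k$-service instance and every $0<\veps\le1$, a $(3^\ell+\veps)$-approximate list of size $(k/\veps)^{O(k\ell^2)}$ can be computed in time $O\big(n\cdot(k/\veps)^{O(k\ell^2)}\big)$. If $C\subseteq L$, the list is $(2^\ell+\veps)$-approximate.
\end{theorem}

In these bounds the base $k/\veps$ is read as at least $2$, and the factor $\ell^2$ as at least $1$.\footnote{The list size cannot tend to $1$ as $\ell\to0$. Let $C=L$ be $k+1$ points at mutual distance $1$, and let $\C$ consist of one pair and $k-1$ singletons. A center set costs $1$ if the point it omits lies in the pair, and $2$ otherwise. Averaging over the pairs shows that any factor below $2$ requires lists of size at least $(k+1)/4$.}
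Theorem~\ref{thm:explicit} below gives explicit and slightly better bounds. The consequence for constrained problems is as in~\cite{GJK20}: run the partition algorithm on every member of the list and keep the cheapest outcome. Applying Theorem~\ref{thm:main} to an optimal feasible clustering gives the following.

\begin{corollary}[$k$-median and $k$-means]
Suppose that a constrained problem has a partition algorithm with running time $T_A$. In time $(k/\veps)^{O(k)}(n+T_A)$ one obtains, with probability at least $1/2$, a $(3+\veps)$-approximation for $k$-median and a $(9+\veps)$-approximation for $k$-means. If $C\subseteq L$, the factors are $2+\veps$ and $4+\veps$.
\end{corollary}

\subsection{Related Work}

The framework above is due to Ding and Xu~\cite{DX15}, and the list problem was formalised by Bhattacharya \emph{et al.}~\cite{BJK18}. Both papers concern Euclidean space. For general metrics, Goyal \emph{et al.}~\cite{GJK20} first compute an approximate unconstrained solution. They divide the target clusters into low-cost and high-cost ones, and divide each high-cost cluster into near and far points. They then bound the expected cost of a random point from a proxy for the cluster, and repeat these estimates for the case $C\subseteq L$. We keep their method of obtaining distinct centers, which is to take the $k$ nearest facilities of each sample and, when $C\subseteq L$, to compare them with a client of the target cluster. Jaiswal and Kumar~\cite{JK24} later quote the theorem as an ingredient of their weak coresets.

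Our sampling rule is that of $k$-means++~\cite{AV07}. Aggarwal \emph{et al.}~\cite{ADK09} analysed it by showing that each sample has a fair chance of settling one more cluster, and we follow that plan. The closest use of it in constrained clustering is by Feng \emph{et al.}~\cite{FZHXW20}. They show that $O(k)$ greedily sampled clients include clients close to the optimal facilities, and derive FPT algorithms for capacitated, lower-bounded and other problems. (We rely on their abstract for this description, and have not compared the proofs line by line.) We therefore claim no novelty for the algorithm, only for its analysis. Proofs in the style of~\cite{ADK09} rest on a dichotomy: either the samples are already good in total, or the badly served clusters carry a fixed share of the sampling mass. A further estimate then shows that enough of this mass lies near their centers. Our proof replaces both steps by one inequality.

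For capacities attached to facilities, which Theorem~\ref{thm:main} covers only in the uniform case, Cohen-Addad and Li~\cite{CL19} obtain the factors $3+\veps$ and $9+\veps$ through coresets. Dai \emph{et al.}~\cite{DLP26} obtain $3+\veps$ for general norms without coresets. They start from an LP-based bicriteria solution, and also treat a cluster differently according to whether its cost in that solution is large or small.

\subsection{Our Techniques}

The proof combines two observations.

The first is to \emph{give every cluster the same error budget}. In the $i$-th cluster we round all small client-to-center distances up to a radius $r_i$, chosen so that the rounding costs exactly a $\delta/k$ fraction of the optimum. This is the radius that Mettu and Plaxton~\cite{MP03} introduced for facility location, with the budget in the role of the opening cost. Call the clients within this radius the \emph{core}. The total cost grows by a factor of only $1+\delta$, while every core now carries about a $\delta/k$ share of it or more. Thus no cluster is too cheap to be sampled.

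The second is to \emph{look at the core that is farthest from the current samples, relative to its radius}. Suppose it is $\theta$ radii away. Each of its clients is then at least $\theta$ times its rounded distance from the samples. Each client of the whole instance is at most $2+\theta$ times its rounded distance from them. The ratio $\theta/(2+\theta)$ only improves as $\theta$ grows, so no initial approximation is needed.

\section{Preliminaries}

For $\ell=0$ all center sets have the same cost, so we assume $\ell>0$. A distance evaluation, an arithmetic operation and a random real number each take unit time. We write $d(x,M)=\min_{s\in M}d(x,s)$ and $\Phi(M,B)=\sum_{x\in B}d^\ell(x,M)$. A \emph{$D^\ell$-sample} with respect to a non-empty set $M$ is a client $x$ drawn with probability $d^\ell(x,M)/\Phi(M,C)$. We fix
\[
\delta=\frac{\veps}{2(\ell+1)\,3^\ell}\le\frac12 .
\]

\begin{fact}\label{fact:delta}
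For $c\in\{2,3\}$ we have $(c+2\delta)^\ell(1+\delta)\le c^\ell+\veps$.
\end{fact}
\begin{proof}
The left side is at most $c^\ell(1+\delta)^{\ell+1}\le c^\ell e^{\veps/(2\cdot3^\ell)}\le c^\ell(1+\veps/3^\ell)$, because $e^z\le1+2z$ for $0\le z\le1$. \qed
\end{proof}

\section{Algorithm for List $k$-Service}

\begin{framed}
\noindent{\tt Sample-and-List}$(C,L,k,d,\ell,\veps)$\\[2pt]
{\bf Constants}: $p=(\delta/3)^{\ell+1}/k$ and $m=\lceil 2k/p\rceil$
\begin{enumerate}
\item[(1)] Let $M$ consist of one arbitrary client.
\item[(2)] Repeat $m$ times: if $\Phi(M,C)>0$, add to $M$ a $D^\ell$-sample with respect to the current $M$.
\item[(3)] For each $s\in M$, let $N(s)$ be a set of $k$ facilities nearest to $s$. Put $T=\bigcup_{s\in M}N(s)$.
\item[(4)] Return the list $\LL$ of all $k$-element subsets of $T$.
\end{enumerate}
\end{framed}

\begin{theorem}\label{thm:explicit}
For every $\ell>0$, the list $\LL$ is $(3^\ell+\veps)$-approximate, and it is $(2^\ell+\veps)$-approximate if $C\subseteq L$. It has size at most $(e(m+1))^k$ and is computed in time $O(nm+k|\LL|)$, where
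\[
m=k^2\,\veps^{-(\ell+1)}\,2^{O((\ell+1)^2)} .
\]
\end{theorem}

\noindent Since $m=(k/\veps)^{O(\ell^2)}$, this implies Theorem~\ref{thm:main}.

\subsection{List Size and Running Time}

The estimate for $m$ follows from $3/\delta=2^{O(\ell+1)}/\veps$. As $|T|\le k(m+1)$, we have $|\LL|\le\binom{k(m+1)}{k}\le(e(m+1))^k$. If we maintain the distances $d(x,M)$, each iteration of line~(2) takes time $O(n)$. Each set $N(s)$ is found in time $O(n)$ by linear-time selection. Writing out the list takes time $O(k|\LL|)$.

\subsection{Analysis}

Fix a target clustering $\C=\{C_1,\dots,C_k\}$ and distinct facilities $f_1^*,\dots,f_k^*$ attaining $\Psi^*(\C)$, where $f_i^*$ serves $C_i$. Below, indices range over the non-empty clusters only. Any empty cluster can be given an unused center from $T$ at the end, since $|T|\ge k$.

Let $\Gamma=\Psi^*(\C)$ if this is positive. Otherwise let $\Gamma>0$ be so small that none of the finitely many center sets has cost in $(0,(3^\ell+\veps)\Gamma]$. In both cases $\Psi^*(\C)\le\Gamma$, and it suffices to prove the approximation bounds with $\Gamma$ in place of $\Psi^*(\C)$.

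For each $i$, choose $r_i>0$ such that
\[
\sum_{x\in C_i}\max\big\{0,\ r_i^\ell-d^\ell(x,f_i^*)\big\}=\frac{\delta\Gamma}{k}.
\]
This is possible because the left side is a continuous, unbounded function of $r_i$ that vanishes at $0$. Define the \emph{core} of $C_i$ and the \emph{rounded distance} of a client $x\in C_i$ by
\[
B_i=\{x\in C_i: d(x,f_i^*)\le r_i\},\qquad b(x)=\max\{d(x,f_i^*),\,r_i\}.
\]
Only clients of $B_i$ contribute to the sum defining $r_i$, and each contributes at most $r_i^\ell$. Also, the term of $x$ in that sum equals $b(x)^\ell-d^\ell(x,f_i^*)$. Hence
\begin{equation}\label{eq:budget}
|B_i|\,r_i^\ell\ \ge\ \frac{\delta\Gamma}{k}
\qquad\text{and}\qquad
\sum_{x\in C}b(x)^\ell\ \le\ (1+\delta)\Gamma .
\end{equation}

Given a non-empty set $M\subseteq C$, let $y_i\in B_i$ and $s_i\in M$ be a closest pair between $B_i$ and $M$, and put $\theta_i=d(y_i,s_i)/r_i$. For every $x\in C_i$,
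\begin{equation}\label{eq:triangle}
d(x,s_i)\ \le\ d(x,f_i^*)+d(f_i^*,y_i)+d(y_i,s_i)\ \le\ (2+\theta_i)\,b(x).
\end{equation}
Say that $C_i$ is \emph{covered} if $\theta_i\le\delta$. A covered cluster stays covered as $M$ grows. We first show that the algorithm is likely to cover every cluster, and then that this yields good centers.

\begin{lemma}\label{lem:sample}
If some cluster is uncovered, then adding a $D^\ell$-sample to $M$ covers a new cluster with probability at least $p$.
\end{lemma}
\begin{proof}
Choose $i$ maximising $\theta_i$ and write $\theta=\theta_i$, so that $\theta>\delta$. Every $x\in B_i$ has $d(x,M)\ge\theta r_i$ by the definition of $\theta_i$. Every $x\in C$ has $d(x,M)\le(2+\theta)b(x)$ by~\eqref{eq:triangle} and the maximality of $\theta$. By~\eqref{eq:budget}, the sample lies in $B_i$ with probability
\[
\frac{\Phi(M,B_i)}{\Phi(M,C)}
\ \ge\ \frac{\theta^\ell\cdot\delta\Gamma/k}{(2+\theta)^\ell\,(1+\delta)\Gamma}
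\ \ge\ \Big(\frac{\delta}{3}\Big)^{\ell}\cdot\frac{\delta}{3k}\ =\ p .
\]
When this happens, $\theta_i$ drops to $0$. \qed
\end{proof}

\begin{corollary}\label{cor:covered}
With probability at least $1/2$, every cluster is covered after line~(2).
\end{corollary}
\begin{proof}
Let $q$ be the probability that some cluster is still uncovered at the end. Then before each iteration, some cluster is uncovered with probability at least $q$. By Lemma~\ref{lem:sample}, each iteration raises the expected number of covered clusters by at least $pq$. Hence $mpq\le k$, and so $q\le1/2$. \qed
\end{proof}

From now on $M$ is the final sample set, and we assume that it covers every cluster. The next lemma moves any distinct centers into $T$ while keeping them distinct.

\begin{lemma}\label{lem:hard}
For any distinct facilities $g_i\in L$, there are distinct facilities $f_i\in T$ with $d(s_i,f_i)\le d(s_i,g_i)$ for all $i$.
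\end{lemma}
\begin{proof}
Start with $f_i=g_i$ for all $i$, and consider the indices in turn. If $f_i\notin T$, then all $k$ members of $N(s_i)$ are at least as close to $s_i$ as $f_i$ is. The other indices hold at most $k-1$ of them, so we can replace $f_i$ by a free one. \qed
\end{proof}

Apply Lemma~\ref{lem:hard} with $g_i=f_i^*$, and let $S\in\LL$ contain the resulting centers $f_i$. Then
\[
d(s_i,f_i)\le d(s_i,y_i)+d(y_i,f_i^*)\le(1+\delta)r_i .
\]
Adding this to~\eqref{eq:triangle} gives $d(x,f_i)\le(3+2\delta)b(x)$ for every $x\in C_i$. By~\eqref{eq:budget} and Fact~\ref{fact:delta},
\[
\Psi(S,\C)\ \le\ (3+2\delta)^\ell(1+\delta)\Gamma\ \le\ (3^\ell+\veps)\Gamma .
\]

\subsection{Analysis for $C\subseteq L$}

Here the points $y_i$ are facilities, and they are distinct because they lie in different clusters. Apply Lemma~\ref{lem:hard} with $g_i=y_i$ instead. Now $d(s_i,f_i)\le\delta r_i$, so~\eqref{eq:triangle} gives $d(x,f_i)\le(2+2\delta)b(x)$ for every $x\in C_i$. Therefore
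\[
\Psi(S,\C)\ \le\ (2+2\delta)^\ell(1+\delta)\Gamma\ \le\ (2^\ell+\veps)\Gamma .
\]
This proves Theorem~\ref{thm:explicit}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}
The algorithm of~\cite{GJK20} starts from a set $F\subseteq C$ with $\Phi(F,C)\le\beta\Gamma$ for a suitable $\beta$, and draws all its samples with respect to $F$. This is what permits a constant number of streaming passes. The same cores also analyse that way of sampling. If $F$ does not cover $C_i$, then $\Phi(F,B_i)\ge\delta^{\ell+1}\Gamma/k$ by~\eqref{eq:budget}, so each sample lands in $B_i$ with probability at least $\delta^{\ell+1}/(\beta k)$. By a union bound, $F$ together with $\lceil\beta k\ln(2k)/\delta^{\ell+1}\rceil$ samples covers every cluster with probability at least $1/2$. The rest of the argument is unchanged.
\end{remark}

\section{Conclusion and Open Problems}

Once every cluster has the same error budget, the list $k$-service theorem reduces to one estimate of a sampling probability and one exchange argument. Lemma~\ref{lem:sample} uses only one core at a time, so we draw on the order of $k^2$ samples, whereas~\cite{FZHXW20} draws $O(k)$ in its setting. This does not affect Theorem~\ref{thm:main}, but it would be interesting to know whether an equally short argument gives $O(k)$ samples. One may also ask whether the exponent of $1/\veps$ in the list size has to grow with $\ell$.

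\begin{thebibliography}{FZH+20}

\bibitem[ADK09]{ADK09}
A.~Aggarwal, A.~Deshpande, and R.~Kannan.
Adaptive sampling for $k$-means clustering.
In \emph{APPROX-RANDOM}, 2009.

\bibitem[AV07]{AV07}
D.~Arthur and S.~Vassilvitskii.
$k$-means++: the advantages of careful seeding.
In \emph{SODA}, 2007.

\bibitem[BJK18]{BJK18}
A.~Bhattacharya, R.~Jaiswal, and A.~Kumar.
Faster algorithms for the constrained $k$-means problem.
\emph{Theory of Computing Systems}, 62(1), 2018. arXiv:1504.02564.

\bibitem[CL19]{CL19}
V.~Cohen-Addad and J.~Li.
On the fixed-parameter tractability of capacitated clustering.
In \emph{ICALP}, 2019.

\bibitem[DLP26]{DLP26}
H.~Dai, S.~Li, and S.~Peng.
On tight FPT time approximation algorithms for $k$-clustering problems.
In \emph{ICALP}, 2026. arXiv:2512.04614.

\bibitem[DX15]{DX15}
H.~Ding and J.~Xu.
A unified framework for clustering constrained data without locality property.
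In \emph{SODA}, 2015.

\bibitem[FZH+20]{FZHXW20}
Q.~Feng, Z.~Zhang, Z.~Huang, J.~Xu, and J.~Wang.
A unified framework of FPT approximation algorithms for clustering problems.
In \emph{ISAAC}, LIPIcs 181, pages 5:1--5:17, 2020.

\bibitem[GJK20]{GJK20}
D.~Goyal, R.~Jaiswal, and A.~Kumar.
FPT approximation for constrained metric $k$-median/means.
In \emph{IPEC}, 2020. arXiv:2007.11773.

\bibitem[JK24]{JK24}
R.~Jaiswal and A.~Kumar.
Universal weak coreset.
In \emph{AAAI}, 2024. arXiv:2305.16890.

\bibitem[MP03]{MP03}
R.~R.~Mettu and C.~G.~Plaxton.
The online median problem.
\emph{SIAM Journal on Computing}, 32(3), 2003.

\end{thebibliography}

\end{document}
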